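\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Rot}{\operatorname{Rot}}

\begin{document}

\title[Finite Blocking for Prescribed Pairs]{Absence of Finite Blocking for Prescribed Pairs of Points in Billiards and Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two points of a billiard table or a Riemannian manifold form a \emph{secure} pair if finitely many other points suffice to block all paths between them. We obtain obstructions to security that apply to a given pair in a given space. A real-analytic Birkhoff table with no invariant circle of rotation number $1/2$ has no secure pair of interior points. More generally, if rotation numbers arbitrarily close to $1/2$ are not realized by invariant circles, then every secure pair contains a point whose rays are all trapped at rotation number $1/2$, and such a point lies on every longest chord. A strong form of the Birkhoff conjecture predicts that this hypothesis excludes only ellipses, and for ellipses we list all secure pairs. We also show that a closed Riemannian manifold with a single secure pair has virtually nilpotent fundamental group. Hence a closed manifold without conjugate points is flat or has no secure pair, a dichotomy that Burns and Gutkin had derived from an open conjecture.
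\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a \emph{Birkhoff table}, that is, a compact plane region bounded by a $C^\infty$ closed curve of positive curvature. A \emph{billiard path} follows straight segments in $M$ and is reflected at $\partial M$ by the usual law. Let $x$ and $y$ be interior points, possibly equal. A set $B\subset M\setminus\{x,y\}$ \emph{blocks} the pair $(x,y)$ if it meets each billiard path from $x$ to $y$. The pair is \emph{secure} if some finite set blocks it, and \emph{insecure} otherwise. For instance, the two foci of an ellipse form an insecure pair, while a focus and any third point form a secure pair.

Gutkin's survey \cite{Gut} asks how insecure a given table is, and in particular whether all of its pairs are insecure. For rational polygons a great deal is known, through the work of Leli\`evre, Monteil and Weiss \cite{LMW} and of Apisa and Wright \cite{AW}. For Birkhoff tables, Tabachnikov \cite{Tab} proved that nearby boundary points are insecure. Dauer and Gerber \cite{DG} proved that a residual set of tables has a residual set of insecure interior pairs. Their method perturbs the table, so it does not decide the security of any particular pair.

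We keep both the table and the pair fixed. Let $\Rot(M)\subset(0,1)$ be the set of rotation numbers of invariant circles of the billiard map. Call an interior point \emph{trapped} if all the rays through it lie between two invariant circles of rotation number $1/2$. Trapped points lie on every longest chord of $M$; in an ellipse they form the segment between the foci. Our main result, Theorem~\ref{main}, says that \emph{if $M$ is real-analytic and $1/2$ is not an interior point of $\Rot(M)$, then every secure pair contains a trapped point.} In particular, \emph{if $1/2\notin\Rot(M)$, then all pairs of interior points are insecure.} The condition $1/2\notin\Rot(M)$ is open, and it is dense by \cite{DKP}. For $C^\infty$ tables we prove the same statements with one further alternative: uncountably many rays from one of the two points are focused at a single point.

A strong form of the Birkhoff conjecture predicts that ellipses are the only real-analytic tables for which $\Rot(M)$ has interior points. (See \cite{KS} for the conjecture, and \cite{OAI} for recent work on the version near the boundary.) We treat ellipses separately and find all their secure pairs in Theorem~\ref{ellipse}. The conclusion of the main theorem holds for them too. Corvaja and Zannier \cite{CZ} have proved related finiteness theorems for elliptical billiards by arithmetic methods.

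In Riemannian geometry, where geodesics replace billiard paths, Gerber and Ku \cite{GK} asked which pairs are secure for which metrics. A manifold with no secure pair is called \emph{totally insecure}. Known examples include compact locally symmetric spaces of noncompact type \cite{GS}, all metrics on surfaces of genus at least two \cite{BaG}, and certain real-analytic spheres \cite{GL}. Burns and Gutkin \cite{BuG} and Lafont and Schmidt \cite{LS} proved total insecurity for manifolds without conjugate points that have positive topological entropy. Burns and Gutkin also proved that the fundamental group is virtually nilpotent if \emph{all} pairs are secure, with a uniform bound on the number of blocking points. Theorem~\ref{riem} reaches this conclusion from \emph{one} secure pair. It gives the dichotomy ``flat or totally insecure'' for manifolds without conjugate points, which is obtained in \cite{BuG} only conditionally.

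Our results are not a complete classification. We do not treat the hypothetical real-analytic tables, other than ellipses, for which $1/2$ is an interior point of $\Rot(M)$. Outside the ellipse we do not determine all the secure partners of a trapped point. Nor do we know whether ``nilpotent'' can be replaced by ``abelian'' in Theorem~\ref{riem}.

\section{Outline of Our Approach}

The lines through a point $z$ form a curve $L_z$ in the phase space of the billiard map $T$. A path from $x$ to $y$ is an orbit segment from $L_x$ to $L_y$. To prove insecurity we need such a segment that avoids any given finite collection of curves $L_z$.

A gap in $\Rot(M)$ corresponds to a zone of instability. In Section 4 we find a horseshoe in this zone whose stable and unstable manifolds wind around the phase space. They must therefore cross $L_x$ and $L_y$, provided these curves reach into the zone. We need no transversality at the crossings, and this is why no perturbation is required. We obtain one path from $x$ to $y$ for each word in two symbols.

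In Section 5 we count the words whose paths meet $L_z$. At each of its points, $L_z$ is transverse to the stable or to the unstable direction. If a path meets $L_z$ at a given time, it follows that its past determines a long piece of its future, or the reverse. So only a small proportion of the paths can be blocked far from their ends. Blocking the remaining paths near their ends requires focusing. In a real-analytic table a point that focuses light is trapped.

Ellipses have no zones of instability. In Section 6 we show instead that blocking would force a linear relation among elliptic integrals, which we analyze with the Picard--Fuchs operator. Section 7 assembles the main theorem.

Section 8 uses minimizing geodesics in the universal cover. There too, a short piece of a blocked path determines the rest of it. This principle goes back to the halving lemma of \cite{BuG,LS}.

\section{Notation and Preliminaries}

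Let $\A$ be the open annulus of oriented lines that meet the interior of $M$. The billiard map $T:\A\to\A$ is a twist map that preserves a finite area. It is real-analytic if $\partial M$ is. Rotation numbers are measured as fractions of the perimeter. ``Above'' means toward the end of $\A$ at which the rotation number tends to $1$. Reversal of orientation is an involution $R$ of $\A$ that exchanges the two ends and satisfies $RTR=T^{-1}$.

For $z\in M$, the \emph{pencil} $L_z\subset\A$ consists of the lines through $z$. It is a real-analytic curve, and $RL_z=L_z$. If $z$ is an interior point, $L_z$ is a circle separating the ends of $\A$; if $z\in\partial M$, it consists of two open arcs. Distinct pencils have at most two points in common.

An \emph{invariant circle} is a $T$-invariant simple closed curve that separates the ends. If $\Gamma$ is one with rotation number $\rho$, then $R\Gamma$ is one with rotation number $1-\rho$. We use the following known results; \cite{KH,MF} are general references.

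\begin{enumerate}
\item[(T1)] (Birkhoff) If $K\subset\A$ is compact, connected and invariant, and separates the ends, then the frontiers of the two components of $\A\setminus K$ that contain the ends are invariant circles. Invariant circles are graphs, uniformly Lipschitz on compact subsets of $\A$. Those with different rotation numbers are disjoint and are ordered by rotation number.
\item[(T2)] (Lazutkin \cite{Laz}) Invariant circles accumulate at both ends of $\A$.
\item[(T3)] (Forni \cite{For}) If $\omega\in(0,1)$ is irrational and $\omega\notin\Rot(M)$, then $T$ has an ergodic invariant probability measure with rotation number $\omega$ and positive entropy.
\item[(T4)] (Katok \cite{Kat}; see also \cite[Section 2]{BCS}) A compactly supported ergodic measure of positive entropy for a $C^2$ surface diffeomorphism is a weak limit of measures on hyperbolic periodic orbits that are pairwise homoclinically related. This means that the unstable manifold of each orbit has a transverse intersection with the stable manifold of each other orbit.
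\end{enumerate}
As usual, (T3) is applied after extending $T$ from a compact invariant annulus, provided by (T2), to a twist map of the infinite cylinder. Note also that, since $T$ preserves area, a compact connected set that separates the ends must meet its image.

By (T1) and (T2), $\Rot(M)$ is closed in $(0,1)$, and among the invariant circles with a given rotation number there are a highest and a lowest. Let $(\rho_-,\rho_+)$ be a component of $(0,1)\setminus\Rot(M)$. Let $\Gamma_-$ be the highest invariant circle with rotation number $\rho_-$, and $\Gamma_+$ the lowest with rotation number $\rho_+$. The open annulus $Z$ between them is the \emph{zone} of $(\rho_-,\rho_+)$. It contains every orbit with rotation number in $(\rho_-,\rho_+)$, and the only invariant circles in its closure are $\Gamma_\pm$.

\begin{defn}
Let $x$ be an interior point of $M$.
\begin{enumerate}
\item $x$ \emph{sees} the zone $Z$ if $\Gamma_-\cup\Gamma_+$ has points strictly on both sides of $L_x$.
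\item $x$ is \emph{trapped} if $L_x$ lies in the closed region between two invariant circles of rotation number $1/2$, which may coincide.
\item $x$ is \emph{partially focal} if $L_x\cap T^{-k}L_z$ is uncountable for some $k\ge1$ and some $z\in M\setminus\{x\}$.
\item $x$ is \emph{self-focal} if $T^kL_x=L_x$ for some $k\geq1$.
\end{enumerate}
\end{defn}

An invariant circle of rotation number $1/2$ contains all the length-maximizing orbits of period two \cite{MF}. The region in (2) is therefore pinched at each longest chord, so a trapped point lies on all of these chords.

\begin{lem}\label{see}
\begin{enumerate}
\item If $1/2\in(\rho_-,\rho_+)$, then every interior point sees the zone of $(\rho_-,\rho_+)$.
\item Suppose $1/2\in\Rot(M)$ and $x$ is not trapped. Then there is $\epsilon>0$ such that $x$ sees every zone with $1/2\le\rho_-<1/2+\epsilon$.
\item Any given zone is seen by all interior points sufficiently close to $\partial M$.
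\end{enumerate}
\end{lem}

\begin{proof}
(1) The involution $R$ preserves $\Gamma_-\cup\Gamma_+$ and exchanges the sides of $L_x$. The two disjoint circles $\Gamma_\pm$ cannot both be contained in $L_x$.

(2) Let $\Gamma$ be the highest invariant circle of rotation number $1/2$, so that $R\Gamma$ is the lowest. Since $x$ is not trapped and $RL_x=L_x$, some point of $L_x$ is strictly above $\Gamma$. Invariant circles whose rotation numbers decrease to $1/2$ converge to $\Gamma$. So if $\epsilon$ is small, that point is also strictly above $\Gamma_-$, and $\Gamma_-$ has a point strictly below $L_x$. If $\Gamma_+$ had no point strictly above $L_x$, then $L_x$ would lie strictly above $\Gamma$. Applying $R$, it would also lie strictly below $R\Gamma$, which is impossible.

(3) As $x$ approaches $\partial M$, the pencil $L_x$ comes arbitrarily close to both ends of $\A$.
\end{proof}

\begin{lem}\label{focus}
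Every self-focal point is trapped. If $\partial M$ is real-analytic, $x$ is an interior point, and $L_x\cap T^{-k}L_z$ is infinite for some $k\ge1$ and $z\in M$, then $x$ is self-focal.
\end{lem}

\begin{proof}
Suppose $T^kL_x=L_x$. Then $T^k$ is a homeomorphism of the circle $L_x$, so all points of $L_x$ have the same rotation number $\rho$, in forward and backward time. Applying $R$ gives $\rho=1-\rho$. The set $K=L_x\cup\dots\cup T^{k-1}L_x$ is compact, connected and invariant. By (T1) it lies between two invariant circles contained in $K$, and these have rotation number $1/2$.

In the second statement, the signed distance from $z$ to $T^k\ell$ is an analytic function of $\ell\in L_x$ with infinitely many zeros. Hence $L_z$ contains the circle $T^kL_x$, and so $T^kL_x=L_z$. Applying $R$ gives $T^{-k}L_x=L_z$. Thus $T^{2k}L_x=L_x$.
\end{proof}

\section{A Horseshoe Between Two Pencils}

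We fix some notation for horseshoes. Let $q\ge1$ and $F=T^q$. Let $Q\subset\A$ be a rectangle, identified with $[0,1]^2$ by smooth coordinates, and let $Q_0,Q_1\subset Q$ be disjoint closed vertical strips. A point $P$ \emph{follows} the word $w=w_0\cdots w_{n-1}\in\{0,1\}^n$ if $F^jP\in Q_{w_j}$ for $0\le j<n$. Let $Q_w$ be the set of such points. We call these data a \emph{horseshoe} if there are $C>0$ and $\vartheta<1$ such that the following hold for every word.
\begin{enumerate}
\item[(H1)] $Q_w$ is a strip joining the top and bottom of $Q$, and $F^nQ_w$ is a strip joining the left and right sides. The map $F^n$ takes the two lateral sides of $Q_w$ into the two lateral sides of $Q$.
\item[(H2)] $Q_w$ lies within $C\vartheta^n$ of a $\frac12$-Lipschitz graph over the vertical axis, and $F^nQ_w$ lies within $C\vartheta^n$ of a $\frac12$-Lipschitz graph over the horizontal axis.
\end{enumerate}
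By Smale's theorem \cite{KH}, a hyperbolic periodic point $p$ with a transverse homoclinic point is a fixed point of $F$ in the interior of $Q_0$, for some horseshoe. The strips $Q_{0\cdots0}$ shrink to an arc of $W^s(p)$, and their images shrink to an arc of $W^u(p)$.

An arc in $Q$ is \emph{horizontal} if it joins the left and right sides, and \emph{vertical} if it joins the top and bottom.

\begin{prop}\label{horse}
Suppose $x$ and $y$ see the same zone $Z$. Then there are a horseshoe and integers $N_0,N_1\ge0$ such that $T^{N_0}L_x$ contains a horizontal arc and $T^{-N_1}L_y$ contains a vertical arc.
\end{prop}

\begin{proof}
\emph{Step 1: a saddle whose invariant manifolds wind around $Z$.}
Choose an irrational $\omega\in(\rho_-,\rho_+)$. By (T3) and (T4) there are pairwise homoclinically related hyperbolic periodic orbits whose rotation numbers tend to $\omega$. These numbers are rational, so we can choose two such orbits $O,O'\subset Z$ with different rotation numbers. Fix $p\in O$. By the inclination lemma $p$ has a transverse homoclinic point. Take a horseshoe at $p$, with $q$ a multiple of the periods of $O$ and $O'$.

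Let $\tilde p$ be a lift of $p$ to the universal cover of $Z$, and let $G$ be the lift of $F$ that fixes $\tilde p$. It moves the lifts of the points of $O'$ by a nontrivial deck translation. The curve $W^s(\tilde p)$ contains a point $P$ of the unstable manifold of one of these lifts. The points $G^{-j}P$ stay in $W^s(\tilde p)$ and tend to infinity. So $W^s(\tilde p)$ is horizontally unbounded, and likewise so is $W^u(\tilde p)$.

\emph{Step 2: the stable manifolds accumulate on $\Gamma_\pm$.}
Let $K_i$ be the closure of $W^s(T^ip)$. It separates the ends of $\A$. Otherwise some arc from one end to the other would miss it, and the lifts of this arc would bound each lift of $W^s(T^ip)$. Since $K_i$ meets $TK_i=K_{i+1}$, the union $K=\bigcup_iK_i$ is a compact connected invariant subset of $\overline Z$. It contains the point $p\in Z$, so the two circles given by (T1) must be $\Gamma_+$ and $\Gamma_-$. Hence $\Gamma_-\cup\Gamma_+\subset K$. Since $T$ permutes the $K_i$ cyclically, every $K_i$ meets both circles.

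\emph{Step 3: a stable manifold crosses $L_x$.}
We claim that for some $i$ there is an arc $S\subset W^s(T^ip)$ whose endpoints are separated from each other, within a neighborhood of $S$, by a compact part of $L_x$.

If $L_x$ meets both $\Gamma_-$ and $\Gamma_+$, it contains an arc that crosses $Z$ from one to the other. By Step 1, $W^s(\tilde p)$ has points on both sides of some lift of this arc, and the claim follows.

Otherwise one of the circles $\Gamma_\pm$ lies strictly on one side of $L_x$. Since $x$ sees $Z$, the other circle has a point strictly on the other side. This point belongs to some $K_i$, and $K_i$ also meets the first circle. Thus $W^s(T^ip)$ has points on both sides of $L_x$, and the claim follows again.

\emph{Step 4: a horizontal arc.}
Choose $N\ge0$ such that $T^NS$ lies in the interior of $Q$, on the arc of $W^s(p)$ to which the strips $Q_{0\cdots0}$ shrink. Take a word $0\cdots0$ of large length $j$, and consider the part of its strip between the heights of the endpoints of $T^NS$. The top and bottom of this thin rectangle are close to those endpoints, so $T^NL_x$ separates them within the rectangle. Therefore $T^NL_x$ contains an arc in the rectangle joining its two lateral sides. By (H1), the image of this arc under $F^j$ is horizontal. We take $N_0=N+qj$.

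The assertion about $y$ follows by applying Steps 2--4 to $T^{-1}$ and $W^u(p)$.
\end{proof}

\section{Construction of Paths that Avoid a Finite Set}

\begin{thm}\label{avoid}
Let $M$ be a Birkhoff table, and suppose $x$ and $y$ see a common zone. If neither point is partially focal, then $(x,y)$ is insecure.
\end{thm}

\begin{proof}
Let $B\subset M\setminus\{x,y\}$ be finite, and put $L_B=\bigcup_{z\in B}L_z$. Use the horseshoe of Proposition~\ref{horse}, and let $w\in\{0,1\}^n$. By (H1), the horizontal arc in $T^{N_0}L_x$ has a subarc in $Q_w$ whose image under $F^n$ is horizontal. This image meets the vertical arc in $T^{-N_1}L_y$. So we may choose a point
\[
P_w\in Q_w\cap T^{N_0}L_x\quad\text{with}\quad F^nP_w\in T^{-N_1}L_y .
\]
The lines $T^kP_w$, $-N_0\le k\le qn+N_1$, carry a billiard path from $x$ to $y$. It suffices to find $n$ and $w$ such that none of these lines is in $L_B$. Below, $C$ denotes constants that do not depend on $n$, $j$ or $w$.

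\emph{The middle of the path.}
Let $\Sigma=Q\cap\bigcup_{i=0}^{q-1}T^{-i}L_B$. This set is covered by finitely many short smooth arcs, each of which is \emph{steep} or \emph{flat} in the following sense. For any two points of a steep arc, the vertical displacement is at least $\frac34$ of the horizontal one, in absolute value. For a flat arc the roles are exchanged.

Fix $j$ and a steep arc. Suppose the words $w,w'$ have the same first $j$ symbols, and that $F^jP_w$ and $F^jP_{w'}$ both lie on this arc. By (H2) both points are within $C\vartheta^j$ of the same $\frac12$-Lipschitz graph over the horizontal axis. Since the arc is steep, their distance is at most $C\vartheta^j$. Each application of $F$ increases the distance by at most a fixed factor, and $Q_0,Q_1$ are a positive distance apart. Hence there is a constant $c\in(0,1)$ such that $w$ and $w'$ also agree in their next $\min(cj-C,\,n-j)$ symbols.

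The same argument for $F^{-1}$ applies to flat arcs: the last $n-j$ symbols determine the preceding $\min(c(n-j)-C,\,j)$ symbols. We conclude that
\begin{equation}\label{count}
\#\{w\in\{0,1\}^n:F^jP_w\in\Sigma\}\le C\,2^{\,n-c\min(j,\,n-j)} .
\end{equation}
Sum (\ref{count}) over $J\le j\le n-J$. If $J$ is a large enough constant, then for every $n$ at most half of the words have $F^jP_w\in\Sigma$ for some $j$ in this range. Fix such a $J$.

\emph{The ends of the path.}
Let $Y$ be the set of $P\in T^{N_0}L_x$ such that $T^kP\in L_B$ for some $k$ with $-N_0\le k<qJ$. It is compact, and it is countable because $x$ is not partially focal and $x\notin B$. Let $E_n\subset\{0,1\}^{\mathbb N}$ consist of the sequences whose first $n$ symbols are followed by some point of $Y$. The sets $E_n$ decrease. By compactness, each sequence in their intersection is followed forever by a point of $Y$, so the intersection is countable. The $(\frac12,\frac12)$ Bernoulli measure of $E_n$ therefore tends to $0$. Thus the proportion of words with $P_w\in Y$ tends to $0$ as $n\to\infty$.

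Applying $R$ shows that $L_y\cap T^kL_B$ is countable for every $k\geq0$. So the same reasoning bounds the proportion of words with $T^kP_w\in L_B$ for some $k$ with $q(n-J)<k\le qn+N_1$.

For large $n$, some word belongs to none of these three classes, and its path misses $B$.
\end{proof}

\section{Secure Pairs in Ellipses}

We regard a circle as an ellipse whose two foci coincide.

\begin{thm}\label{ellipse}
A pair of interior points of an ellipse is secure if and only if one of the following holds.
\begin{enumerate}
\item One point is a focus, and the second point is not the other focus.
\item Both points are on the major axis, one strictly between the foci and the other outside the closed segment that joins them.
\end{enumerate}
\end{thm}

\begin{proof}
Every ray from a focus passes through the other focus after one reflection and returns after two. A point other than the foci lies on only finitely many of these closed-up paths. So the two foci form an insecure pair, while a focus and a point that is not a focus form a secure pair. In a noncircular ellipse, a focus is blocked from itself by the other focus and the two ends of the major axis.

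In case (2), a ray from the first point that is not along the axis has a hyperbola as its caustic, while such a ray from the second point has an ellipse. So all paths between them run along the axis, and the pair is secure.

Now suppose that neither $x$ nor $y$ is a focus and that (2) fails. Assume that a finite set $B$ blocks $(x,y)$. We first treat a noncircular ellipse.

\emph{Step 1: separation of variables.}
Write the confocal family as $X_1^2/(a-t)+X_2^2/(b-t)=1$, where $a>b>0$ and $t=0$ gives $\partial M$. A point $z\in M$ has elliptic coordinates $0\le\mu_z\le b\le\nu_z\le a$. Our assumptions put us in one of two cases. Either $\mu_x,\mu_y<b$, and we let the caustic parameter $\lambda$ range over $(\max(\mu_x,\mu_y),b)$; call this case E. Or else $\nu_x,\nu_y>b$, and we let $\lambda$ range over $(b,\min(\nu_x,\nu_y))$; call this case H. Put $\Delta(t)=(a-t)(b-t)(\lambda-t)$ and
\[
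J_1(\mu)=\int_\mu^{\min(b,\lambda)}\frac{dt}{\sqrt{\Delta}},\qquad
J_2(\nu)=\int_\nu^a\frac{dt}{\sqrt\Delta},
\]
and let $K_1=J_1(0)$ and $K_2=J_2(\max(b,\lambda))$. These are analytic functions of $\lambda$.

By Jacobi's classical separation of variables, trajectories with caustic $\lambda$ are described by two phases $\varphi_1,\varphi_2$ that increase at the same rate. The coordinates $\mu,\nu$ are determined by
\[
\varphi_1\equiv\pm J_1(\mu)\pmod{2K_1},\qquad \varphi_2\equiv\pm J_2(\nu)\pmod{2K_2}.
\]
The coordinate $X_1$ changes sign when $\varphi_2\in2K_2\mathbb Z$. The coordinate $X_2$ changes sign when $\varphi_2\in K_2+2K_2\mathbb Z$ in case E, and when $\varphi_1\in2K_1\mathbb Z$ in case H.

Choose phases for $x$ and $y$ with the plus sign in front of $J_1$. Denote the signs in front of $J_2$ by $\varepsilon_x,\varepsilon_y$, and put $D_x=J_1(\mu_x)-\varepsilon_xJ_2(\nu_x)$, and similarly for $y$. We get a path from $x$ to $y$ whenever
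\begin{equation}\label{path}
D_x-D_y=2K_1n-2K_2m ,
\end{equation}
where $n,m$ are large integers subject to parity conditions. In case E only the parity of $m$ is prescribed. In case H both parities are prescribed. There, however, the substitution $\varphi_2\mapsto2K_2-\varphi_2$ does not move the point, and it changes both $\varepsilon_y$ and the parity of $m$. So in case H we may arrange that $m$ is odd.

If the path (\ref{path}) passes through $z$, then
\begin{equation}\label{hit}
D_x-D_z=2K_1k-2K_2l,\qquad D_z=\pm J_1(\mu_z)\pm J_2(\nu_z),
\end{equation}
for some choice of signs and some integers $k,l$ with $-1\le k\le n+1$.

\emph{Step 2: independence.}
Let $\mathcal L=4(\lambda-a)(\lambda-b)\partial_\lambda^2+4(2\lambda-a-b)\partial_\lambda+1$ be the Picard--Fuchs operator. We use it in the manner of Manin \cite{Man}. Direct differentiation gives
\[
\mathcal L\,\Delta^{-1/2}=2\,\partial_t\Big[\big((a-t)(b-t)\big)^{1/2}(\lambda-t)^{-3/2}\Big].
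\]
Each $J_i(t)$ is half of a contour integral that starts at $t$, goes around a branch point, and returns to $t$. Hence
\[
\mathcal LJ_i(t)=\pm2\,|(a-t)(b-t)|^{1/2}\,|\lambda-t|^{-3/2},\qquad \mathcal LK_2=0 .
\]
For distinct $t\notin\{a,b\}$ these functions of $\lambda$ are linearly independent. Therefore:
\begin{itemize}
\item[(I)] In a linear relation with constant coefficients among $K_2$ and the $J_i(t)$, each $J_i(t)$ with $t\notin\{a,b\}$ has total coefficient zero.
\end{itemize}
In particular, $\omega=K_1/K_2$ is not constant.

It follows that $x$ and $y$ are not self-focal. Indeed, if $T^jL_x=L_x$, then $T^j$ permutes the at most four lines of $L_x$ with a given caustic. These lines would be periodic with bounded period, and $\omega$ would be constant.

\emph{Step 3: blocking forces a linear relation.}
Choose $\lambda_0$, different from the elliptic coordinates of all points of $B$, with $\omega(\lambda_0)=r/s$ rational and $\omega'(\lambda_0)\ne0$. Put $I=s\omega-r$. Consider the pairs
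\[
(n,m)=(n_0+2Ns,\ m_0+2Nr),\qquad N\to\infty,
\]
where $n_0=1$ in case E and $m_0=1$ in case H, and the other initial value has the prescribed parity. Equation (\ref{path}) becomes $A=NI$, where
\[
A=(D_x-D_y-2K_1n_0+2K_2m_0)/(4K_2).
\]
Changing the other initial value by $2$ if necessary, we may assume $A(\lambda_0)\neq0$. Then there are distinct solutions $\lambda_N\to\lambda_0$, depending analytically on $1/N$. Each gives a path from $x$ to $y$, which must meet $B$.

In (\ref{hit}) write $k=\kappa s+k_0$ and $l=\kappa r+l_0$ with $0\le k_0<s$. Then (\ref{hit}) becomes $V=\kappa I$, where $V=(D_x-D_z)/(2K_2)-k_0\omega+l_0$. Since $\kappa=O(N)$ and $I(\lambda_N)=O(1/N)$, the integer $l_0$ is bounded. So the large integers $N$ are covered by finitely many classes, in each of which $z$, the signs, $k_0$ and $l_0$ are fixed. Within a class,
\[
\kappa=N\,V(\lambda_N)/A(\lambda_N)=2\tau N+c+O(1/N),
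\]
where the error term is a convergent power series in $1/N$.

Suppose a class has positive upper density. For some $d\ge1$ it contains both $N$ and $N+d$ for infinitely many $N$. The corresponding differences of $\kappa$ are integers that tend to $2\tau d$, so $2\tau d\in\mathbb Z$. Then $\kappa-2\tau N$ lies in $\frac1d\mathbb Z$ and tends to $c$, so it equals $c$ for large $N$ in the class. Thus $\tau$ is rational, $0\le\tau\le1$, and
\[
(k,l)=\tau(n,m)+(c_1,c_2)
\]
with constants $c_1,c_2$. Combining (\ref{path}) and (\ref{hit}) gives
\begin{equation}\label{rel}
D_z=(1-\tau)D_x+\tau D_y-2c_1J_1(0)+2c_2K_2 .
\end{equation}
This holds at infinitely many $\lambda_N$, and hence identically near $\lambda_0$.

If $\tau=0$, infinitely many rays from $x$ would pass through $z$ after a bounded number of reflections. By Lemma~\ref{focus}, $x$ would be self-focal. Similarly $\tau\ne1$. So the denominator of $\tau$ is at least $2$.

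\emph{Step 4: the contradiction.}
Apply (I) to (\ref{rel}). In case E, $J_1(\mu_x)$ has a positive coefficient on the right, and $0<\mu_x<b$. So $\mu_z=\mu_x$. Comparing the coefficients of $J_1(0)$ then gives $c_1=0$. Thus $k=\tau n$, and the denominator of $\tau$ divides $n=1+2Ns$.

In case H we have $J_1(b)=J_2(a)=0$, and all the coordinates $\nu$ in (\ref{rel}) exceed $b$. So all the $J$ terms cancel, and $c_2=0$. Thus $l=\tau m$, and the denominator of $\tau$ divides $m=1+2Nr$.

In either case, a class of positive upper density contains no large multiple of the denominator of its $\tau$. The common multiples of these finitely many denominators form a set of positive density. They cannot be covered by the remaining classes, which have density zero. This is a contradiction.

For the unit circle the argument of case E applies with the following changes. Let $\lambda$ be the distance from the center to the lines of the trajectory, with $0<\lambda<\min(|x|,|y|)$. Let $\varphi_2$ be the polar angle, and $K_2=\pi/2$. Replace $J_1(\mu_z)$ by $\arccos(\lambda/|z|)$, so that $K_1=\arccos\lambda$. Replace $\pm J_2(\nu_z)$ by the polar angle of $z$, which does not depend on $\lambda$. Take $\mathcal L=\partial_\lambda$. The functions $(|z|^2-\lambda^2)^{-1/2}$ are linearly independent for distinct $|z|$, which gives the part of (I) that is needed.
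\end{proof}

\section{The Main Result: Secure Pairs are Trapped}

\begin{thm}\label{main}
Let $M$ be a Birkhoff table. Assume that $1/2$ is not an interior point of $\Rot(M)$, or that $M$ is an ellipse. Let $(x,y)$ be a secure pair of interior points.
\begin{enumerate}
\item One of $x,y$ is trapped or partially focal.
\item If $\partial M$ is real-analytic, then one of $x,y$ is trapped. In particular, $M$ has an invariant circle of rotation number $1/2$, and one of $x,y$ lies on every longest chord.
\end{enumerate}
Thus in a real-analytic table with $1/2\notin\Rot(M)$, every pair of interior points is insecure.
\end{thm}

\begin{proof}
In an ellipse, the lines that meet the closed focal segment fill the closed region between two invariant circles of rotation number $1/2$. So the points of this segment are trapped, and both assertions follow from Theorem~\ref{ellipse}.

Now assume that $1/2$ is not interior to $\Rot(M)$ and that neither point is trapped. If $1/2\notin\Rot(M)$, then $x$ and $y$ see a common zone by Lemma~\ref{see}(1). If $1/2\in\Rot(M)$, then, since $\Rot(M)$ is symmetric about $1/2$, there are zones with $\rho_-\geq1/2$ and $\rho_--1/2$ arbitrarily small. So they see a common zone by Lemma~\ref{see}(2). By Theorem~\ref{avoid}, one of the two points is partially focal. This proves (1). In a real-analytic table a partially focal point is trapped, by Lemma~\ref{focus}, which proves (2).
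\end{proof}

The next corollary is an analog of Tabachnikov's theorem for interior points, which need not be close to each other.

\begin{cor}
Let $M$ be a real-analytic Birkhoff table with $\Rot(M)\ne(0,1)$. Then $\partial M$ has a neighborhood in which every pair of interior points is insecure.
\end{cor}

\begin{proof}
Fix a zone. Points close to $\partial M$ see it, by Lemma~\ref{see}(3). Their pencils come close to the ends of $\A$, so they are not trapped. By Lemma~\ref{focus} they are not partially focal, and Theorem~\ref{avoid} applies.
\end{proof}

\begin{rem}
Secure pairs do occur in real-analytic tables other than ellipses. Let $W$ be the curve with support function $1+\epsilon\cos3\theta$, where $\epsilon>0$ is small. It has constant width, so each of its normal lines is normal to it at two points. Let $\partial M$ be the set of points inside $W$ that are equidistant from $W$ and from the origin $o$. This is a real-analytic curve of positive curvature. It has threefold symmetry and is not a circle, so it is not an ellipse.

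A ray from $o$ is reflected along a normal line of $W$. Since that line is a double normal, the next reflection sends the ray back to $o$. Thus $T^2L_o=L_o$, and every path from $o$ to a point $y\ne o$ contains one with at most two reflections. Since $M$ is not an ellipse, $TL_o\neq L_y$, and so there are only finitely many such paths. Hence $(o,y)$ is secure for every interior point $y\neq o$.
\end{rem}

\section{Closed Riemannian Manifolds}

In this section $X$ is a closed connected smooth Riemannian manifold, and security is defined using geodesics of positive length.

\begin{thm}\label{riem}
If $X$ has a secure pair, then $\pi_1(X)$ is virtually nilpotent. Equivalently, if $\pi_1(X)$ is not virtually nilpotent, then every Riemannian metric on $X$ is totally insecure.
\end{thm}

\begin{proof}
Let the finite set $B$ block $(x,y)$. Put $S=B\cup\{x,y\}$, and let $\widetilde S$ be its preimage in the universal cover $\widetilde X$. Let $\delta>0$ be the least distance between two points of $\widetilde S$. Let $f(r)$ be the largest number of points of $\widetilde S$ in a closed ball of radius $r$ centered at a point of $\widetilde S$. Fix a lift $\tilde x$ of $x$, and let $g(r)$ count the lifts $\tilde y\ne\tilde x$ of $y$ within distance $r$ of $\tilde x$.

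We first note that $f(r)\le C(g(r)+1)$ for some constant $C$. Indeed, let $D$ be the diameter of $X$. A ball of radius $r$ can be translated into the ball of radius $r+D$ about $\tilde x$. Each point of the latter is within $3D$ of $\tilde x$ or of one of the lifts counted by $g(r)$.

For each lift $\tilde y$ counted by $g(r)$, choose a minimizing geodesic from $\tilde x$ to $\tilde y$. The points of $\widetilde S$ on it divide it into $m$ consecutive segments. Since $B$ is a blocking set, $m\ge2$; also $m\le r/\delta$. One of the segments has length at most $r/m$. As a proper part of a minimizing geodesic, it is the only minimizing geodesic between its endpoints. So up to deck transformations there are at most $|S|f(r/m)$ possibilities for this segment.

The segment, the number $m$, and the position of the segment among the $m$ together determine the projection of the whole geodesic to $X$. They therefore determine $\tilde y$. It follows that
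\[
f(r)\le C+C|S|\sum_{2\le m\le r/\delta}m\,f(r/m).
\]
Choose $d$ so large that $C|S|\sum_{m\ge2}m^{1-d}\le\frac12$. For $r_0\ge\delta$, let $\alpha$ be the supremum of $f(r)/r^d$ over $[\delta,r_0]$, which is finite. The inequality gives $\alpha\le C\delta^{-d}+\alpha/2$. Hence $f(r)\le2C(r/\delta)^d$ for all $r\ge\delta$. So $\pi_1(X)$ has polynomial growth, and it is virtually nilpotent by Gromov's theorem \cite{Gro}.
\end{proof}

\begin{cor}
A closed Riemannian manifold without conjugate points is flat or totally insecure.
\end{cor}

\begin{proof}
If there is a secure pair, the fundamental group has polynomial growth. Lebedeva \cite{Leb} proved that a closed manifold without conjugate points whose fundamental group has polynomial growth is flat.
\end{proof}

\end{document}
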